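\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Hu}{\mathbf{H}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\hy}{\hat y}
\newcommand{\hz}{\hat z}
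\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Deformed contents and branched covers in every genus]{Deformed contents of partitions and the enumeration of branched covers in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carrell and Goulden characterized the content series, which counts branched covers of the sphere with an arbitrary weight $f$, by a partial differential equation, and solved that equation in genus $0$ for three weights. We give a finer equation, valid for the Macdonald deformation of the series with an arbitrary second alphabet, and we solve it in every genus and for every weight. After one change of variables, the first derivative of each connected generating series, beyond the leading one, is a universal polynomial in an explicit list of functions. For the Jack deformation with a generic rational weight we locate the poles, and we obtain a residue recursion of the type of topological recursion, on spectral curves of arbitrary degree. Such a recursion was previously known for the Jack deformation only in degree two. As applications we give closed formulas in genus $\frac12$ and $1$ for an arbitrary weight.
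\end{abstract}

\maketitle

\section{Introduction and the deformed content series}\label{sec1}

Our notation for partitions and symmetric functions is that of~\cite{mac}. In particular $p_k$, $h_k$ and $s_\la$ are the power sum, complete and Schur functions, and $P_\la$ is the Macdonald function with parameters $q,t$. We regard a symmetric function as a polynomial in $\bp=(p_1,p_2,\ldots)$, give $p_k$ {\em weight} $k$, and put $p_k^\perp=k\,\partial/\partial p_k$. The coefficient of $A$ in $B$ is written $[A]B$.

Let $\hbar,\theta,\rho$ be indeterminates, and set $q=e^{\rho\hbar}$ and $t=e^{\theta\rho\hbar}$. The {\em content} of the cell $\Box$ in row $i$ and column $j$ is
\[ c(\Box)=\frac{q^{j-1}t^{1-i}-1}{\rho}=\hbar\big((j-1)-\theta(i-1)\big)+O(\rho\hbar^2). \]
Let $f(y)$ and $Q(z)$ be formal power series over a field $K$ of characteristic $0$, with $Q(0)=0$. Their coefficients may be indeterminates. We study the {\em deformed content series}
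\begin{equation}\label{defPhi}
\Phi=\sum_{\la}\frac{P_\la(\bp)P_\la(\br)}{\langle P_\la,P_\la\rangle_{q,t}}\prod_{\Box\in\la}f(c(\Box)),
\qquad\text{where}\quad \sum_{k\ge1}\frac{t^k-1}{k}\,r_kz^k=\log(1+\rho Q(z)).
\end{equation}
At $\rho=0$ the $P_\la$ become Jack functions with parameter $1/\theta$, and $r_k=[z^k]Q/(\theta\hbar)$. If also $\theta=1$ and $Q(z)=z$, then $\Phi$ is the content series $\Phi^{f}(\hbar,\hbar^{-1},\bp)$ of Carrell and Goulden~\cite{cg}. Their second variable only records weight, so nothing is lost by fixing it. The main theorem of~\cite{cg} says that this series is the unique solution of a partial differential equation. They solved the equation in genus $0$ for three weights $f$, and reported that they could not use it in genus $1$.

The equation has since been generalized in several ways. Chapuy and Do\l\k{e}ga~\cite{cd} gave equations for $\rho=0$ and arbitrary $\theta$ and $Q$, and showed that $\log\Phi$ then counts branched covers by surfaces that need not be orientable. Its coefficients are the {\em weighted $b$-Hurwitz numbers}, with $b=1/\theta-1$. For $\rho=0$, $Q=z$ and rational $f$, Chidambaram, Do\l\k{e}ga and Osuga~\cite{cdo1} split the equation into an infinite family of constraints, extending~\cite{bcd}. Ben Dali, Bonzom and Do\l\k{e}ga~\cite{bbd} characterized the Macdonald series by a family of equations that act on both alphabets; see also Chen~\cite{chen}. Liu~\cite{liu} has characterized Jack hypergeometric series by means of Dunkl operators.

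Less is known about solutions. For $\rho=0$ and $\theta=1$, Bychkov, Dunin-Barkowski, Kazarian and Shadrin found closed formulas in every genus~\cite{bdks1}. Topological recursion~\cite{eo} also holds in that case~\cite{aceh,bdks2}. These proofs use the KP hierarchy, which is not available for general $\theta$. For general $\theta$, the strongest result we know is that of~\cite{cdo2}. It treats $\rho=0$, $Q=z$ and four families of weights, whose spectral curves have degree two, by the refined topological recursion of~\cite{ko}. Its authors remark that their strategy would also give analytic continuation to a rational curve for other rational weights, and they leave open the problem of a recursion in higher degree. We know of no all-genus solution for a general weight when $\theta\ne1$ or $\rho\ne0$.

In Section~\ref{sec2} we show that $\Phi$ is the unique solution of one equation, $L\Phi=Q(wf(L))\Phi$, in which the second alphabet is not differentiated. The equation of~\cite{cg} is a weighted sum of its coefficients. The operator $L$ is a form of the Lax operator of Nazarov and Sklyanin~\cite{ns1,ns2}, whose spectrum was found by Mickler and Moll~\cite{mm} and Mickler~\cite{mi}. For $\rho=0$ our equation is close to those of~\cite{cd,cdo1,liu}, and we regard that case as a reformulation. Its advantage is that it remains closed when $\Phi$ is restricted to finitely many variables.

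Section~\ref{sec3} grades $\log\Phi$ by genus. In Section~\ref{sec4} we prove our main result, Theorem~\ref{solution}, which solves the equation in every genus for all $Q,\theta,\rho$ and all $f$ with $f(0)=1$. In Section~\ref{sec5} we take $\rho=0$, $f$ rational and $Q$ polynomial. Under a genericity assumption we find the poles of the solution and prove a residue recursion with no restriction on the degree of the curve (Theorem~\ref{residue}). Section~\ref{sec6} gives explicit formulas in genus $\frac12$ and $1$.

\section{A partial differential equation for the deformed content series}\label{sec2}

Fix $N\ge1$. Let $\si_{ij}\in\fS_N$ interchange $x_i$ and $x_j$, and put
\[ D_i=x_i\frac{\partial}{\partial x_i},\qquad \ka_j=\frac{x_j}{x_1-x_j}(1-\si_{1j}),\quad 2\le j\le N. \]
Since $\ka_j^2=-\ka_j$, we have $t^{\ka_j}=1+(1-t^{-1})\ka_j$. Define operators on polynomials in $x_1,\ldots,x_N$ by
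\begin{equation}\label{defL}
Y=q^{D_1}t^{\ka_N}\cdots t^{\ka_2},\qquad L=\frac{Y-1}{\rho},\qquad\text{so that}\quad L\big|_{\rho=0}=\hbar\Big(D_1+\theta\sum_{j\ge2}\ka_j\Big).
\end{equation}
They preserve degree, and $L=O(\hbar)$, so $f(L)$ is well defined.

Let $T_i=t^{-1}+\frac{t^{-1}x_i-x_{i+1}}{x_i-x_{i+1}}(\si_{i,i+1}-1)$. Then $tT_i\si_{i,i+1}=1+(1-t)\frac{x_{i+1}}{x_i-x_{i+1}}(1-\si_{i,i+1})$, and moving the transpositions to the right gives
\[ Y^{-1}=t^{N-1}T_1\cdots T_{N-1}\,\si_{N-1,N}\cdots\si_{12}\,q^{-D_1}. \]
This is the first Cherednik operator with parameters $q^{-1},t^{-1}$. The nonsymmetric Macdonald polynomials $E_\eta$, $\eta\in\mathbb{N}^N$, with these parameters form a basis of the polynomials. We need three standard facts about them~\cite{bf,knop,mac2}.
\begin{enumerate}
\item[(E1)] $YE_\eta=q^{\eta_1}t^{-\#\{j:\,\eta_j>\eta_1\}}E_\eta$.
\item[(E2)] The span $V_\la$ of the $E_\eta$ with $\eta$ a rearrangement of $\la$ is stable under the $T_i^{\pm1}$. It contains $P_\la(x_1,\ldots,x_N)$, which is unchanged by inverting both parameters.
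\item[(E3)] $T_{N-1}\cdots T_1x_1E_\eta$ is a scalar multiple of $E_{(\eta_2,\ldots,\eta_N,\eta_1+1)}$.
\end{enumerate}
Increasing $\eta_1$ by $1$ adds to $\la$ the cell $\Box$ in column $\eta_1+1$ and row $1+\#\{j:\eta_j>\eta_1\}$. Grouping the $E_\eta$ according to this cell, we obtain
\begin{equation}\label{spectral}
V_\la=\bigoplus_{\Box}V_{\la,\Box},\qquad L=c(\Box)\ \text{ on }V_{\la,\Box},\qquad x_1V_{\la,\Box}\subseteq V_{\la+\Box}.
\end{equation}
For $\rho=0$ and $\theta>0$ the same holds with nonsymmetric Jack polynomials and $T_i=\si_{i,i+1}$~\cite{ks}.

We can also express $L$ in terms of $\bp$ and a variable $w$ of weight $1$, which stands for $x_1$. Each $\ka_j$ commutes with symmetric functions, and $t^{\ka_j}$ multiplies $(1-vx_1)^{-1}$ by $(1-vx_j/t)/(1-vx_j)$. Hence $Y=\cS\cM$ on polynomials in $\bp$ and $w$. Here $\cM$ is linear over the polynomials in $\bp$, $\cS$ is a ring homomorphism, and
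\[ \cM\frac1{1-vw}=\frac1{1-vw/t}\exp\Big(\sum_{k\ge1}\frac{1-t^{-k}}{k}p_kv^k\Big),\qquad \cS w=qw,\qquad \cS p_k=p_k+(q^k-1)w^k. \]
In particular, discarding negative powers of $w$,
\begin{equation}\label{LJack}
L\big|_{\rho=0}=\hbar\Big((1-\theta)\,w\frac{\partial}{\partial w}+\sum_{k\ge1}w^kp_k^\perp+\theta\sum_{k\ge1}p_kw^{-k}\Big).
\end{equation}

\begin{theorem}\label{pde}
The series $\Phi$ is the unique power series in $\bp$ with constant term $1$ that satisfies
\begin{equation}\label{mainpde}
L\,\Phi=Q\big(wf(L)\big)\,\Phi.
\end{equation}
For each $N\ge1$, its restriction $\Phi(x_1,\ldots,x_N)$ is the unique symmetric power series with constant term $1$ that satisfies~\eqref{mainpde} with $w=x_1$ and $L$ given by~\eqref{defL}.
\end{theorem}

\begin{proof}
We work first in $N$ variables. Let $\nabla$ act on $V_\la$ as the scalar $\prod_{\Box\in\la}f(c(\Box))$. By~\eqref{spectral},
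\[ \nabla L=L\nabla,\qquad \nabla x_1=x_1f(L)\nabla. \]
By (E2) and the Cauchy identity, $\Phi=\nabla\Phi_0$ with $\Phi_0=\exp\big(\sum_k\frac{1-t^k}{1-q^k}\frac{r_kp_k}{k}\big)$. On symmetric series $Y$ acts as $q^{D_1}$, so~\eqref{defPhi} gives $Y\Phi_0=(1+\rho Q(x_1))\Phi_0$. That is, $L\Phi_0=Q(x_1)\Phi_0$, and applying $\nabla$ gives~\eqref{mainpde}.

The part of degree $m$ on the right of~\eqref{mainpde} involves only the parts of $\Phi$ of lower degree. A symmetric polynomial killed by $L$ is independent of $x_1$, and so is constant. This proves uniqueness. The first statement follows, because restriction to $N$ variables is injective on polynomials in $\bp,w$ of weight less than $N$.
\end{proof}

The operators in~\cite{cg} are defined, for $\mu\vdash n$, by
\[ \cU_ks_\la=\sum_{\mu=\la+\Box}(j-i)^ks_\mu,\qquad \cC_ks_\mu=\frac{n}{\chi^\mu}\Big(\sum_{\mu=\la+\Box}(j-i)^k\chi^\la\Big)s_\mu, \]
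where $\Box$ lies in row $i$ and column $j$, and $\chi^\la$ is the degree of the irreducible character indexed by $\la$. We now recover the equation of~\cite[Theorem~2.1]{cg}.

\begin{corollary}\label{recover}
Let $\rho=0$, $\theta=1$, $Q=z$ and $f=\alpha/\beta$, where $\alpha=\sum\alpha_ky^k$, $\beta=\sum\beta_ky^k$ and $\beta_0\ne0$. Then $\alpha(L)\Phi=\beta(L)w^{-1}L\Phi$. Multiplying the coefficient of $w^m$ in this equation by $p_{m+1}$ and summing over $m$ gives
\[ \Big(\sum_k\alpha_k\hbar^k\,\cU_k\Big)\Phi=\hbar\Big(\sum_k\beta_k\hbar^k\cC_k\Big)\Phi. \]
\end{corollary}

\begin{proof}
The first equation restates~\eqref{mainpde}. Let $\pi$ be the operation described. In $N$ variables, with $N$ large, $\pi\phi=\frac1{(N-1)!}\sum_{\si\in\fS_N}\si(x_1\phi)$. Let $s_{\la,\Box}$ be the component of $s_\la$ in $V_{\la,\Box}$. Then $\pi s_{\la,\Box}\in V_{\la+\Box}$, and these terms sum to $p_1s_\la=\sum s_{\la+\Box}$. So $\pi s_{\la,\Box}=s_{\la+\Box}$, and $\pi L^ks_\la=\hbar^k\cU_ks_\la$.

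Next, $Lp_1^n=n\hbar\,wp_1^{n-1}$ and $p_1^n=\sum\chi^\mu s_\mu$. Taking components in $V_\mu$ gives $\chi^\mu Ls_\mu=n\hbar\,w\sum_{\mu=\la+\Box}\chi^\la s_{\la,\Box}$. Hence $\pi L^kw^{-1}Ls_\mu=\hbar^{k+1}\cC_ks_\mu$.
\end{proof}

\section{Grading the series by genus}\label{sec3}

Put $U=\Phi^{-1}L\Phi$, where $L$ is applied to the series $\Phi$. For any $\phi$ we have $Y(\Phi\phi)=(\cS\Phi)(Y\phi)=(1+\rho U)\Phi\,Y\phi$. So conjugation by $\Phi$ takes the operator $L$ to $L+UY$, and~\eqref{mainpde} becomes
\begin{equation}\label{Ueqn}
U=Q\big(wf(L+UY)\big)\,1.
\end{equation}
We recover $\Phi$ from
\begin{equation}\label{Ulog}
(\cS-1)\log\Phi=\log(1+\rho U).
\end{equation}

\begin{proposition}\label{genus}
There are polynomials $H_g(\mu_1,\ldots,\mu_n)\in K[\theta,\rho]$, symmetric in the $\mu_i$, such that
\[ \log\Phi=\sum_{g\in\{0,\frac12,1,\ldots\}}\ \sum_{n\ge1}\frac{\theta^{n-1}\hbar^{2g-2+n}}{n!}\sum_{\mu_1,\ldots,\mu_n\ge1}H_g(\mu_1,\ldots,\mu_n)\,p_{\mu_1}\cdots p_{\mu_n}. \]
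For $\rho=0$, each $H_g(\mu)$ is unchanged when $\theta$ is replaced by $1/\theta$ and the result is multiplied by $(-\theta)^{2g}$.
\end{proposition}

\begin{proof}
Put $\tilde p_k=\theta\hbar p_k$, and let $\cW$ be the ring of power series in $w$ and the $\tilde p_k$ over $K[\theta,\rho][[\hbar]]$. We must show that $\theta\hbar^2\log\Phi\in\cW$. We have $(1-t^{-k})p_k\in\rho\cW$ and $\cS\tilde p_k=\tilde p_k+\theta\hbar(q^k-1)w^k$. So $\cM$ and $\cS$ preserve $\cW$ and are the identity modulo $\rho$. Hence $Y$ and $L$ preserve $\cW$, and~\eqref{Ueqn} gives $U\in\cW$ by induction on weight.

By~\eqref{Ulog}, the operator $(\cS-1)/(\theta\rho\hbar^2)$ takes $\theta\hbar^2\log\Phi$ into $\cW$. On polynomials in the $\tilde p_k$, this operator has coefficients in $\bbQ[\theta,\rho][[\hbar]]$, and at $\hbar=0$ it equals $\sum_kkw^k\partial/\partial\tilde p_k$. If we follow it by $w^k\mapsto\tilde p_k$, then in weight $m\ge1$ we get $m+O(\hbar)$, which is invertible. This proves the expansion.

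The operator~\eqref{LJack} is invariant under $(\hbar,\theta,p_k)\mapsto(-\theta\hbar,1/\theta,-\theta p_k)$. By uniqueness so is $\Phi$ at $\rho=0$, which gives the last statement.
\end{proof}

Thus $\theta$ and $\rho$ may be given arbitrary values. For $\rho=0$ the expansion is that of~\cite{cd}, up to normalization, and $2-2g$ is the Euler characteristic of the covering surface. We collect the coefficients in the symmetrized series
\[ \Hu_{g,n}(x_1,\ldots,x_n)=\sum_{\mu_1,\ldots,\mu_n\ge1}H_g(\mu_1,\ldots,\mu_n)\,x_1^{\mu_1}\cdots x_n^{\mu_n}. \]
In $N$ variables, $U=\sum_{k\ge0}\hbar^kU_k$ and $\hbar\log\Phi=\sum_{k\ge0}\hbar^kS_k$ are power series in $\hbar$, with
\begin{equation}\label{Sk}
S_k=\sum_{2g-1+n=k}\frac{\theta^{n-1}}{n!}\sum_{i_1,\ldots,i_n=1}^N\Hu_{g,n}(x_{i_1},\ldots,x_{i_n}).
\end{equation}
These series determine the $\Hu_{g,n}$ as follows. Take $N=m_1+\cdots+m_n$ with all $m_j\ge1$, and set $m_j$ of the variables equal to $x_j$ for each $j$, keeping the first variable equal to $x_1$. Then $S_k$ and $D_1S_k$ (differentiated before the substitution) become polynomials in the $m_j$. For $k=2g-1+n$, \eqref{Sk} gives
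\begin{equation}\label{extract}
\theta^{n-1}\Hu_{g,n}=[m_1\cdots m_n]\,S_k,\qquad \theta^{n-1}D_1\Hu_{g,n}=[m_2\cdots m_n]\,D_1S_k.
\end{equation}
By interpolation, each right side is a rational linear combination of finitely many of the specializations.

\section{Solving the equation in every genus}\label{sec4}

From now on $f(0)=1$. Put
\[ \varphi(z)=f(Q(z)),\qquad X(z)=\frac{z}{\varphi(z)},\qquad \Pi(z)=\frac{zX'(z)}{X(z)}=1-\frac{z\varphi'(z)}{\varphi(z)}, \]
and change variables by $x_i=X(z_i)$. We write $y_i=Q(z_i)$, and note that $D_i=\Pi(z_i)^{-1}z_i\,\partial/\partial z_i$. The curve $x=X(z)$, $y=Q(z)$ is the {\em spectral curve}.

\subsection{A technical result on divided differences}

For a power series $\psi(v)=\sum\psi_mv^m$, the {\em divided differences} are
\[ \psi[a_0,\ldots,a_r]=\sum_{m\ge r}\psi_mh_{m-r}(a_0,\ldots,a_r). \]
For distinct arguments this equals $\sum_i\psi(a_i)\prod_{j\ne i}(a_i-a_j)^{-1}$, and repeated arguments introduce derivatives. Let $\cA_N$ be the $\bbQ[\theta,\rho]$-algebra generated by
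\begin{equation}\label{gens}
z_i,\quad\frac1{\Pi(z_i)},\quad\frac1{f(y_i)},\quad\frac1{1+\rho y_i},\quad\frac{x_j}{x_i-x_j}\ \ (i\ne j),\quad Q[z_{i_0},\ldots,z_{i_r}],\quad f[y_{i_0},\ldots,y_{i_r}],
\end{equation}
where $r\ge0$ and all indices lie between $1$ and $N$. It contains $x_i$, $y_i$ and $\Pi(z_i)$, and it is stable under $\fS_N$, the $z_i\partial/\partial z_i$ and the $D_i$. Let $\cE$ be the algebra of operators generated by $\cA_N$, the $D_i$ and $\fS_N$. Then $L\in\hbar\cE[[\hbar]]$ and $Y\in1+\hbar\cE[[\hbar]]$.

Part (1) of the next lemma is the usual perturbation formula for a function of an operator.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item Let $(\psi,a)$ be $(f,y_1)$ or $(Q,z_1)$, and let $B\in\hbar\cE[[\hbar]]$ preserve power series. Then $\psi(a+B)\in\psi(a)+\hbar\cE[[\hbar]]$.
\item If $\phi\in\cA_N$ is a power series and $i<N$, then $\phi|_{z_N=z_i}\in\cA_{N-1}$.
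\end{enumerate}
\end{lemma}

\begin{proof}
For (1), put $R=(v-a)^{-1}$, so that $(v-a-B)^{-1}=\sum_{s\ge0}R(BR)^s$ as series in $1/v$. Write $a_j=\si_{1j}a$, with $a_1=a$. Move the factors $R$ to the left, using
\[ \si(v-a_j)^{-1}=(v-a_{\si(j)})^{-1}\si,\qquad [D_i,(v-a_j)^{-1}]=(D_ia_j)(v-a_j)^{-2}. \]
The coefficient of each power of $\hbar$ becomes a finite sum of terms $\prod_{l=0}^r(v-a_{i_l})^{-1}E$, with $E\in\cE$ independent of $v$. Such a term contributes $h_{m-r}(a_{i_0},\ldots,a_{i_r})E$ to $(a+B)^m$. It therefore contributes $\psi[a_{i_0},\ldots,a_{i_r}]E$ to $\psi(a+B)$.

For (2), substitute $z_N=z_ie^\epsilon$. Each generator other than $x_N/(x_i-x_N)$ and $x_i/(x_N-x_i)$ has a Taylor series in $\cA_{N-1}[[\epsilon]]$. These two have Laurent series over $\cA_{N-1}$, because $\log(x_N/x_i)=\epsilon\Pi(z_i)+\cdots$ lies in $\cA_{N-1}[[\epsilon]]$ and $\Pi(z_i)$ is invertible. Now take the constant term in $\epsilon$.
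\end{proof}

\subsection{The solution}

Write $U_{<k}=\sum_{i<k}\hbar^iU_i$.

\begin{theorem}\label{solution}
In any number of variables, $U_0=y_1$ and
\begin{equation}\label{algrec}
U_k=\frac1{\Pi(z_1)}\,[\hbar^k]\,Q\big(x_1f(L+U_{<k}Y)\big)\,1,\qquad k\ge1.
\end{equation}
We have $D_1\Hu_{0,1}=\rho^{-1}\log(1+\rho y_1)$. For every other pair $(g,n)$, the series $D_1\Hu_{g,n}$ is a polynomial over $\bbQ[\theta,\rho]$ in the functions~\eqref{gens} with $N=n$, and this polynomial does not depend on $f$ or $Q$. In particular, it is a rational function of $z_1,\ldots,z_n$ whenever $f$ and $Q$ are rational.
\end{theorem}

\begin{proof}
At $\hbar=0$, equation~\eqref{Ueqn} reads $U_0=Q(x_1f(U_0))$. This has a unique power series solution, and it is $y_1$ since $x_1f(y_1)=z_1$.

For $k\ge1$ we have $L+UY=L+U_{<k}Y+\hbar^kU_k+O(\hbar^{k+1})$. At $\hbar=0$ all the operators in~\eqref{Ueqn} are multiplications, and so they commute. Thus the term $\hbar^kU_k$ contributes $Q'(z_1)x_1f'(y_1)U_k=(1-\Pi(z_1))U_k$ to the coefficient of $\hbar^k$ on the right of~\eqref{Ueqn}. This proves~\eqref{algrec}.

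Suppose that $U_0,\ldots,U_{k-1}\in\cA_N$. Then $L+U_{<k}Y\in y_1+\hbar\cE[[\hbar]]$. By Lemma~\ref{calculus}(1), $x_1f(L+U_{<k}Y)\in z_1+\hbar\cE[[\hbar]]$. A second application of the lemma shows that $U_k\in\cA_N$.

In $N$ variables $\cS=q^{D_1}$, so~\eqref{Ulog} gives
\[ \sum_{k\ge0}\hbar^kD_1S_k=\frac{\rho\hbar D_1}{e^{\rho\hbar D_1}-1}\cdot\frac{\log(1+\rho U)}{\rho}. \]
The constant term gives $D_1\Hu_{0,1}$. All other coefficients lie in $\cA_N$, since the logarithm in them is differentiated at least once. By Lemma~\ref{calculus}(2) and~\eqref{extract}, $\theta^{n-1}D_1\Hu_{g,n}\in\cA_n$. The generators do not involve $\theta$, so we may divide by $\theta^{n-1}$. No step of the computation depends on $f$ or $Q$.
\end{proof}

Each step of~\eqref{algrec} is a finite algebraic calculation, with no integration. For $N=1$, equation~\eqref{mainpde} is the usual quantum curve (compare~\cite{aceh}), and~\eqref{algrec} is its WKB expansion. For $\rho=0$ we have $Y=1$ and $U_k=D_1S_k$, and the first step is as follows.

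\begin{corollary}\label{first}
For $\rho=0$,
\begin{equation}\label{U1}
U_1=-\tfrac12D_1\log\big(\varphi(z_1)-z_1\varphi'(z_1)\big)+\theta\sum_{j\ge2}\Big(\frac{z_j}{\Pi(z_1)(z_1-z_j)}-\frac{x_j}{x_1-x_j}\Big).
\end{equation}
Consequently
\[ \Hu_{0,2}=\log\frac{z_1^{-1}-z_2^{-1}}{x_1^{-1}-x_2^{-1}},\qquad \Hu_{\frac12,1}=\frac{\theta-1}2\log\big(\varphi(z_1)-z_1\varphi'(z_1)\big). \]
\end{corollary}

\begin{proof}
Expand~\eqref{algrec} for $k=1$ as in Lemma~\ref{calculus}, and use $f[y_1,y_j]\,Q[z_1,z_j]=\varphi[z_1,z_j]$. This gives
\[ \Pi(z_1)U_1=\frac{z_1^2\varphi''(z_1)}{2\varphi(z_1)\Pi(z_1)}+\theta\sum_{j\ge2}\frac{x_1x_j}{x_1-x_j}\big(\varphi'(z_1)-\varphi[z_1,z_j]\big). \]
Substituting $\varphi(z_i)=z_i/x_i$ and $x_1\varphi'(z_1)=1-\Pi(z_1)$ gives~\eqref{U1}. The formula for $\Hu_{0,2}$ follows from~\eqref{extract}. On the diagonal it equals $-\log(\varphi-z\varphi')$, and~\eqref{Sk} with $N=1$ then gives $\Hu_{\frac12,1}$.
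\end{proof}

\section{A residue recursion for rational weights}\label{sec5}

In this section $\rho=0$, $K=\bbC$ and $\theta$ is a nonzero complex number. The weight $f$ is rational and $Q$ is a polynomial of degree $d\ge1$. We make the following genericity assumption.
\begin{itemize}
\item[(G)] The zeros and poles of $\varphi$ in $\bbC$ are simple, and so are the zeros of $\Pi$ in $\bbC$. If $X(\infty)\ne0,\infty$, then $X$ is unramified at $\infty$.
\end{itemize}
Write $X=X_+/X_-$ in lowest terms, and define the polynomial
\[ \Delta(z,z')=\frac{X_+(z)X_-(z')-X_+(z')X_-(z)}{z-z'}. \]
By (G), the zeros of $\Delta(z,z)$ are the zeros of $\Pi$.

\subsection{The recursion}

Fix $z_2,\ldots,z_N$ in general position, and let $\cP$ be the set of points $a\in\bbC$ of the following two kinds. For $z_1$ near $a$ and a function $\phi$ of $z_1,\ldots,z_N$, we define a conjugate $\bar\phi$, which is the value of $\phi$ at a second point with the same coordinates $x_1,\ldots,x_N$.
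\begin{enumerate}
\item[(i)] $\Pi(a)=0$. Here we replace $z_1$ by the other preimage of $x_1$ near $a$.
\item[(ii)] $X(a)=x_j$ and $a\ne z_j$, for some $j\ge2$. Here we replace $z_1$ by the preimage of $x_1$ near $z_j$, and $z_j$ by the preimage of $x_j$ near $a$.
\end{enumerate}
Near each $a\in\cP$ put
\[ V=\sum_{i\ge0}\hbar^iV_i=\bar U+\frac{LU-\overline{LU}}{U-\bar U}. \]
Note that $V_i$ involves only $U_0,\ldots,U_i$.

\begin{theorem}\label{residue}
Assume {\rm(G)}.
\begin{enumerate}
\item For $k\ge2$, the form $U_k\,dx_1/x_1$ on the sphere with coordinate $z_1$ has poles only in $\cP$, and no residues. It is determined from $U_0=y_1$ and~\eqref{U1} by
\begin{equation}\label{resrec}
U_k(z_0,z_2,\ldots,z_N)\frac{dX(z_0)}{X(z_0)}=\sum_{a\in\cP}\Res_{z_1=a}\ \frac{dz_0}{z_0-z_1}\,\frac{dx_1}{x_1(y_1-\bar y_1)}\Big(\sum_{i=1}^{k-1}V_iU_{k-i}-\hbar^{-1}LU_{k-1}\Big).
\end{equation}
\item For $2g-2+n>0$, the series $\Hu_{g,n}$ is a polynomial in $z_1,\ldots,z_n$ and the $1/\Delta(z_i,z_j)$, $1\le i\le j\le n$.
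\end{enumerate}
\end{theorem}

The form of~\eqref{resrec} is the same for all $f$ and $Q$, whatever the degree of $X$. The plan of the proof is the standard one for topological recursion~\cite{eo,beo}: we exclude all other poles, and then find a local quadratic equation at each point of $\cP$. In degree two the points of kind (ii) are the anti-diagonal poles of~\cite{ko,cdo2}. A different recursion, on a quantum spectral curve, was proposed for the $\beta$-deformed two-matrix model in~\cite{bemp}. We stress that~\eqref{resrec} computes the $U_k$, from which the $\Hu_{g,n}$ are obtained by~\eqref{extract}. We do not claim that it defines symmetric differentials on every spectral curve.

\subsection{Technical results on the poles}

All the $U_k$ are rational by Theorem~\ref{solution}. In the next two proofs we use induction on $k$, and write $\hy=L+U_{<k}$ and $\hz=x_1f(\hy)$. These act on power series in $\hbar$ with rational coefficients, and $f(\hy)$ is a constant times a product of factors $(\hy-v)^{\pm1}$. By~\eqref{algrec},
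\begin{equation}\label{short}
\Pi(z_1)U_k=[\hbar^k]\,Q(\hz)1.
\end{equation}

\begin{lemma}\label{finite}
For $k\ge2$, the function $\Pi(z_1)U_k/z_1$ has poles in $\bbC^N$ only on the hypersurfaces $\Delta(z_i,z_j)=0$, $i\le j$.
\end{lemma}

\begin{proof}
By~\eqref{gens}, the only other possible poles are on $z_1=0$, on $z_i=z_j$, and on $z_i=c$ for a zero or pole $c$ of $\varphi$. The first two kinds pass through the origin, where our function is a power series, so they do not occur. Fix $c$, and let $\cO$ be the ring of rational functions with no pole along any hyperplane $z_i=c$. It is stable under $\fS_N$, and $\Pi(z_1)$ has a simple pole at $c$. We show that $\hz$ preserves $\cO[[\hbar]]$. Then~\eqref{short} gives $\Pi(z_1)U_k\in\cO$, which also continues the induction.

Suppose that $c$ is a zero of $\varphi$. Then $v=Q(c)$ is a simple zero of $f$, and $X$ has a simple pole at $c$. By induction, $x_1U_i\in\cO$ for $1\le i<k$. Also $x_1D_1$ preserves $\cO$, and both $x_1x_j/(x_1-x_j)$ and $x_1(y_1-v)$ lie in $\cO$. So $x_1(\hy-v)$ and $\hy$ preserve $\cO[[\hbar]]$. For $v'\ne v$ the operator $(\hy-v')^{-1}$ does too, since $y_1-v'$ is a unit. Hence so does $\hz$.

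Suppose that $c$ is a pole of $\varphi$. Then $v=Q(c)$ is a simple pole of $f$, $Q'(c)\ne0$, and $X$ has a simple zero at $c$. Put $\nu=1+\theta(N-1)$. Since $\varphi-z\varphi'$ has a double pole at $c$, formula~\eqref{U1} shows that $U_1-\nu\in x_1\cO$. By induction, $U_i\in x_1\cO$ for $2\le i<k$. Thus $\hy$ preserves $\cO[[\hbar]]$. For $k\ge2$ so does the operator
\[ (\hy-v)\,x_1^{-1}=\hbar\Big(\frac{\partial}{\partial x_1}+\theta\sum_{j\ge2}\frac1{x_1-x_j}(1-\si_{1j})\Big)+\frac{U_{<k}-v-\hbar\nu}{x_1}. \]
Its constant term $(y_1-v)/x_1$ is a unit of $\cO$. So its inverse $x_1(\hy-v)^{-1}$ preserves $\cO[[\hbar]]$, and hence so does $\hz$.
\end{proof}

\begin{lemma}\label{infinity}
For $k\ge1$, the function $\Pi(z_1)U_k$ is bounded as $z_1\to\infty$.
\end{lemma}

\begin{proof}
Now let $\cO$ be the ring of rational functions with no pole along any $z_i=\infty$, and put $\cO_m=z_1^m\cO[[\hbar]]$. We prove by induction that $U_k\in\cO$, which suffices because $\Pi(\infty)$ is finite. Let $f(y)$ grow like $y^e$, so that $X(z)$ grows like $z^{1-ed}$, and write $\hy=y_1+B$.

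Suppose first that $ed\ne1$. Then $\Pi(z_1)$ is a unit of $\cO$, and $D_1$ preserves every $\cO_m$. Let $I$ be the set of integers between $0$ and $ed-1$ inclusive, in either order. For $m\in I$ we have $(z_j/z_1)^mx_j/(x_1-x_j)\in\cO$, and so $B\cO_m\subseteq\cO_m$. For $-d\le m\le0$ we have $B\cO_m\subseteq\cO_0\subseteq\cO_{m+d}$. In both ranges $\hy-v\colon\cO_m\to\cO_{m+d}$ is bijective for every $v$, because $B=O(\hbar)$.

Call an operator $A\colon\cO_m\to\cO_{m'}$ {\em tame} if $A|_{\hbar=0}$ is a multiplication and $A-A|_{\hbar=0}$ maps $\cO_m$ into $\cO_{m'-d}$. Composites of tame operators are tame. For $m\in I$, the operator $\hy\colon\cO_m\to\cO_{m+d}$ is tame, and so is its inverse $y_1^{-1}-y_1^{-1}B\hy^{-1}$. Hence $\hy^e\colon\cO_m\to\cO_{m+ed}$ is tame for $0\le m<d$. For the same $m$, each operator $1+v'(\hy-v)^{-1}$ is tame on $\cO_m$, and $f(y)/y^e$ is a constant times a product of factors $1+v'/(y-v)$. So $\hz\colon\cO_m\to\cO_{m+1}$ is tame for $0\le m<d$. It follows that $Q(\hz)1-Q(z_1)\in\cO_0$, and~\eqref{short} gives $U_k\in\cO$.

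Suppose now that $e=d=1$. By (G), $x_1$ and $z_1\Pi(z_1)$ are units of $\cO$. So $B$ preserves $\cO_0$, and each $(\hy-v)^{-1}$ maps $\cO_0$ into $\cO_{-1}$. Expand $f$ in partial fractions. Its linear part contributes nothing to~\eqref{short}, since $\hy1=U_{<k}$. The other terms contribute an element of $z_1^{-1}\cO$. Again $U_k\in\cO$.
\end{proof}

For the local equations we put $\hy_i=\si_{1i}(L+U)\si_{1i}$, with the full series $U$, and $\hz_i=x_if(\hy_i)$. Let $z^0=(a,z_2,\ldots,z_N)$ with $a\in\cP$, let $x^0$ be its image under $X$, and let $\Gamma$ be its $\fS_N$-orbit. The coordinates of $x^0$ lie in $\bbC\setminus\{0\}$. Let $\cO$ now be the ring of holomorphic germs along $\Gamma$, and $\cO_x$ the subring of holomorphic germs in $x_1,\ldots,x_N$ along $X(\Gamma)$.

The points of $\Gamma$ above $x^0$ are $z^0$ in case (i), and $z^0$ and $\si_{1j}z^0$ in case (ii). In both cases their neighbourhood is a double cover of a neighbourhood of $x^0$, with involution $\phi\mapsto\bar\phi$. The holomorphic germs on this cover have basis $1,y_1$ over the germs at $x^0$. Indeed, in case (i) we have $Q'(a)\ne0$ because $\Pi(a)=0$. In case (ii) we have $Q(a)\ne Q(z_j)$ because $z=X(z)f(Q(z))$.

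\begin{lemma}\label{local}
On this double cover, each of the series $U^2+LU$ and $\si_{1l}U$, $2\le l\le N$, has the form $AU+A'$, where $A$ and $A'$ are power series in $\hbar$ whose coefficients are holomorphic functions of $x_1,\ldots,x_N$ at $x^0$.
\end{lemma}

\begin{proof}
Consider operators on power series in $\hbar$ whose coefficients are meromorphic germs along $\Gamma$. Let $\cB$ be the smallest algebra of such operators that contains $\hbar$, $\cO_x$ and the $\hy_i$, and contains the inverse of each of its elements whose value at $\hbar=0$ is a unit of $\cO$. It contains the $\hz_i$, and it is normalized by $\fS_N$. Put $\cN=\cB\cdot1=\cB[\fS_N]\cdot1$. The series in the statement are $\hy_1^21$ and $\hy_l1$, so they lie in $\cN$.

For $\phi\in\cO_x$ we have
\[ [\hy_i,\phi]=\hbar D_i\phi+\theta\hbar\sum_{l\ne i}\frac{x_l(\phi-\si_{il}\phi)}{x_i-x_l}\,\si_{il}\in\hbar\,\cO_x[\fS_N]. \]
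The operators $x_i\si_{1i}L\si_{1i}$ are $-\hbar$ times the Dunkl operators in the variables $1/x_i$, so they commute~\cite{dunkl}. Their conjugates $x_i\hy_i$ by $\Phi$ commute too. It follows that $[\hy_i,\hy_l]$, and then every commutator of elements of $\cB$, lies in $\hbar\cB[\fS_N]$. So $\cB$ acts on $\cN/\hbar\cN$ through a commutative algebra $C$. The module is generated by $1$, so we identify it with $C$. Setting $\hbar=0$ gives a homomorphism $C\to\cO$.

We claim that this is an isomorphism. Let $Z_i\in C$ be the image of $\hz_i$. Equation~\eqref{Ueqn} says that the image of $\hy_i$ is $Q(Z_i)$, and hence $X_+(Z_i)=x_iX_-(Z_i)$. So $C$ is a quotient of the ring $C'$ obtained from
\[ \cO_x[Z_1,\ldots,Z_N]\big/\big(X_+(Z_i)-x_iX_-(Z_i)\big)_{1\le i\le N} \]
by inverting the elements that vanish at no point of $\Gamma$. By Weierstrass preparation and division, the composite $C'\to C\to\cO$, which sends $Z_i$ to $z_i$, is an isomorphism. This proves the claim.

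Thus an element of $\cN$ that vanishes at $\hbar=0$ lies in $\hbar\cN$. Now take $\phi\in\cN$, and multiply it by the idempotent of $\cO_x$ supported at $x^0$. Write $\phi|_{\hbar=0}=A_0y_1+A_0'$ with $A_0,A_0'\in\cO_x$. Then $\phi-A_0U-A_0'\in\hbar\cN$. Dividing by $\hbar$ and repeating gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{residue}]
Near $a\in\cP$, write $U^2+LU=AU+A'$ as in Lemma~\ref{local}. Since $\bar A=A$ and $\bar A'=A'$, subtracting the conjugate equation gives $A=U+V$. In particular $A_0=y_1+\bar y_1$. The coefficient of $\hbar^k$ in the equation is therefore
\[ (y_1-\bar y_1)U_k=\sum_{i=1}^{k-1}V_iU_{k-i}-\hbar^{-1}LU_{k-1}+A_ky_1+A_k'. \]
The form $dx_1/(x_1(y_1-\bar y_1))$ is holomorphic at $a$. So the term indexed by $a$ in~\eqref{resrec} is the principal part of $U_k\,dx_1/x_1$ at $a$. By Lemmas~\ref{finite} and~\ref{infinity}, this form has no other finite poles and at most a simple pole at $\infty$. It is therefore the sum of its principal parts, which proves~\eqref{resrec}.

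Next we show that the residue at $a$ vanishes. Put $\delta=U-\bar U$, and write $\si_{1l}U=C_lU+C_l'$ as in Lemma~\ref{local}. Then
\begin{equation}\label{linear}
A=U+\bar U+\hbar D_1\log\delta+\theta\hbar\sum_{l\ge2}\frac{x_l}{x_1-x_l}(1-C_l).
\end{equation}
The terms of the last sum are holomorphic, except for $l=j$ in case (ii). In that case $\si_{1j}$ interchanges the two sheets. Regarding $\delta$ as a function of $x$ on the first sheet, we get $C_j(x)=-\delta(\si_{1j}x)/\delta(x)$. So $C_j(x)C_j(\si_{1j}x)=1$, and $C_j^2=1$ on $x_1=x_j$. There $C_j=-1+O(\hbar)$, and so $C_j=-1$.

Hence the last sum in~\eqref{linear} contributes poles only to the coefficient of $\hbar^1$. For $k\ge2$, the form $(U_k+\bar U_k)\,dx_1/x_1$ is thus the sum of a holomorphic form and the differential of a meromorphic function of $z_1$. So its residue is $0$. The two summands have equal residues. In case (i) this is because they are exchanged by the involution. In case (ii) the residues are the periods of the closed symmetric form $dS_k$ around $x_1=x_j$ on the two sheets, and these are exchanged by $\si_{1j}$. So all finite residues vanish, and the residue theorem excludes a simple pole at $\infty$. This proves (1).

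For (2), let $k\ge2$. By (1), $\partial S_k/\partial z_1=\Pi(z_1)U_k/z_1$ has a rational primitive in $z_1$. Also $S_k|_{z_1=0}$ is the same series in $N-1$ variables. So $S_k$ is rational, by induction on $N$. A pole of $S_k$ is a pole of one of its partial derivatives. By Lemma~\ref{finite} and symmetry, $S_k$ is then a polynomial in the $z_i$ and the $1/\Delta(z_i,z_j)$, $i\le j$. This property survives the identification of variables, and~\eqref{extract} completes the proof.
\end{proof}

\section{Applications in genus $\frac12$ and $1$}\label{sec6}

We now take $\rho=0$ and $Q=z$, which is the Jack deformation of the series of~\cite{cg}. The weight $f$ is any power series with $f(0)=1$, and (G) is not needed. Put
\[ \xi(z)=\frac z{\Pi(z)},\qquad u(z)=\frac{z^2f''(z)}{2f(z)\Pi(z)^2}=\frac{1+\xi'}2-\frac\xi z, \]
and write $\xi_i=\xi(z_i)$, $u_i=u(z_i)$ and
\[ G(z_1,z_2)=\frac{x_1+x_2}{2(x_1-x_2)(z_1-z_2)}+\frac{u_1-u_2}{z_1-z_2}-\frac{\xi_1+\xi_2}{2(z_1-z_2)^2}. \]

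\subsection{Arbitrary weights}

\begin{proposition}\label{explicit}
We have
\begin{align*}
\Hu_{\frac12,2}&=(1-\theta)\big(G(z_1,z_2)-G(z_1,0)-G(0,z_2)+G(0,0)\big),\\
\Hu_{1,1}&=\theta\Big(\frac{1-\xi'^2+\xi\xi''}{24\xi}+\frac{f'(0)}{12}\Big)+(1-\theta)^2\Big(\frac{1-\xi'^2}{24\xi}+\frac{\xi''}8+\frac\xi{z^2}-\frac{1+\xi'}{2z}-\frac{f'(0)}{12}\Big).
\end{align*}
\end{proposition}

\begin{proof}
By Proposition~\ref{genus}, $\Hu_{0,n}$ is independent of $\theta$, $\Hu_{\frac12,2}=(1-\theta)F$ and $\Hu_{1,1}=\theta F_1+(1-\theta)^2F_2$, where $F,F_1,F_2$ do not involve $\theta$. The series $\Phi(x_1)$ is independent of $\theta$. So~\eqref{Sk} gives $D_1F=[\theta^1]U_2$ for $N=2$.

Put $\delta=z_1-z_2$, $\gamma=x_2/(x_1-x_2)$ and $\omega=\xi_1z_2/(z_1\delta)$. By~\eqref{U1}, $L+U_{<2}=z_1+\hbar B$ with $B=D_1+u_1+\theta(\omega-\gamma\si_{12})$. Then~\eqref{algrec} reads
\[ \Pi(z_1)U_2=x_1[v^{-1}]f(v)\,RBRBR\,1,\qquad R=(v-z_1)^{-1}. \]
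Write $f_{112}$ for $f[z_1,z_1,z_2]$, and similarly for other indices. The coefficient of $\theta^1$ is
\[ z_1\frac{\partial F}{\partial z_1}=x_1\Big(3\xi_1\omega f_{1111}+(D_1\omega+2u_1\omega)f_{111}-(D_1\gamma+u_1\gamma)f_{112}-\gamma\big(\xi_1f_{1112}+\xi_2f_{1222}+u_2f_{122}\big)\Big). \]
Now use $\gamma x_1=(\gamma+1)x_2$ together with
\[ x_if_i=z_i,\qquad x_if_{ii}=1-\Pi(z_i),\qquad x_if_{iii}=u_iz_i/\xi_i^2,\qquad 3\xi_ix_if_{iiii}=(D_i-1)(x_if_{iii}). \]
We obtain
\[ \frac{\partial F}{\partial z_1}=\frac{\partial}{\partial z_1}\frac\gamma\delta+\frac1{z_1}\frac{\partial}{\partial z_1}\frac{u_1z_2}\delta-\frac{2u_1z_2}{z_1^2\delta}+\frac{u_2z_1-u_1z_2}{z_1\delta^2}+\frac{\xi_1z_2+\xi_2z_1}{z_1\delta^3}. \]
Since $\xi'=2u-1+2\xi/z$, this is the derivative of $G(z_1,z_2)-G(z_1,0)$. The first formula follows, because $F$ vanishes at $z_1=0$.

For $N=1$, \eqref{Sk} gives $S_2=\Hu_{1,1}+\frac\theta2\Hu_{\frac12,2}(x,x)+\frac{\theta^2}6\Hu_{0,3}(x,x,x)$, which is independent of $\theta$. Hence $F_2=S_2$ and $F_1=2S_2-\frac12F(z,z)$. Put $a_r=xf^{(r)}(z)/r!$, so that $a_2=uz/\xi^2$ and $(r+1)a_{r+1}=a_r'-a_r/\xi$. Then~\eqref{algrec} gives
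\begin{align*}
zS_2'&=3\xi^2a_4+\xi(\xi'+3u)a_3+(\xi u'+u^2)a_2\\
&=\frac{z\xi'''}8-\frac{z\xi'\xi''}{12\xi}-\frac{z\xi'(1-\xi'^2)}{24\xi^2}-\frac{\xi''}2+\frac{1+3\xi'}{2z}-\frac{2\xi}{z^2}.
\end{align*}
Integrating from $0$ gives the stated $F_2$. Finally, expanding $G$ at the diagonal gives
\[ F(z,z)=\frac{1-\xi'^2}{12\xi}+\frac{5\xi''}{12}-\frac{2(1+\xi')}z+\frac{4\xi}{z^2}-\frac{f'(0)}2, \]
and hence the stated $F_1$.
\end{proof}

At $\theta=1$ the second formula is the orientable one, which is contained in~\cite{bdks1}.

\subsection{Hurwitz numbers}

For $f=e^y$ we have $x=ze^{-z}$ and $\xi=z/(1-z)$. Corollary~\ref{first} and Proposition~\ref{explicit} give
\[ \Hu_{\frac12,1}=\frac{\theta-1}2\big(z+\log(1-z)\big),\qquad \Hu_{1,1}=\frac{\xi^2}{24}\Big(\theta(2+\xi)+(1-\theta)^2(2+5\xi)\Big). \]
For $\theta\ne1$, the series $\Hu_{\frac12,2}$ involves $e^{z_1-z_2}$ through the first term of $G$. So, unlike the orientable series with $2g-2+n>0$, it is not a rational function of the $z_i$.

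\subsection{$m$-Hypermap numbers}

For $f=(1+y)^m$ we have $x=z/(1+z)^m$ and $\xi=z(1+z)/(1-(m-1)z)$. The function $X$ has degree $m$, so the cases $m\ge3$ lie outside~\cite{cdo2}. By Theorem~\ref{solution}, every $D_1\Hu_{g,n}$ is rational in the $z_i$, and Proposition~\ref{explicit} applies. By Corollary~\ref{first} we have $D_1\Hu_{\frac12,1}=(1-\theta)u$. Lagrange inversion then gives, for the projective plane,
\[ n\,H_{\frac12}(n)=(1-\theta)\binom m2\sum_{i=0}^{n-2}\binom{mn-1}i(m-1)^{n-2-i}. \]
The third weight of~\cite{cg}, $f=1/(1-y)$, corresponds to $m=-1$ with $y$ replaced by $-y$. It is one of the weights treated in~\cite{cdo2}.

\end{document}
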